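\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Cc}{\mathcal{C}_0^\infty}
\newcommand{\f}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\A}{A_a^{\varphi_1,\varphi_2}}
\newcommand{\W}[2]{W(L^{#1},L^{#2})}
\newcommand{\tth}{\tilde\theta}
\newcommand{\tka}{\tilde\kappa}

\begin{document}

\begin{abstract}
We find all the exponents for which a time-frequency localization operator is bounded from one Wiener amalgam space to another, when the symbol and the two windows also range over such spaces. The same problem is solved for the short-time Fourier transform. We then determine how far the hypothesis $\f_1,\f_2\in M^1$ can be relaxed in the theorem of Cordero and Nicola on symbols in $\W pq$. The space $M^1$ can be replaced by $M^u$ if and only if $u\le\min\{2,p,q'\}$. For $2\le q\le p$, the conclusion holds for a given pair of non-zero windows if and only if both lie in $\W2{q'}$. Finally, for Lebesgue spaces we compute the best constant over the whole range of exponents.
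\end{abstract}

\title[Full Range and Optimal Windows for Localization Operators]{Localization Operators on Wiener Amalgam Spaces: Full Range, Optimal Windows and Best Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The \emph{short-time Fourier transform} (STFT) describes which frequencies a signal contains near each instant. Write $T_xf(t)=f(t-x)$ and $M_\om f(t)=e^{2\pi i\om t}f(t)$. The STFT of $f$ with window $\f$ is
\begin{equation}\label{stft}
V_\f f(x,\om)=\la f,M_\om T_x\f\ra=\cF(f\,\overline{T_x\f})(\om),\qquad x,\om\in\R^d.
\end{equation}
Lieb \cite{Lieb} proved that $\|V_\f f\|_p\le C\|f\|_r\|\f\|_{r'}$ for $p'\le\min\{r,r'\}$, and found the best constant. Cordero and Nicola \cite{CN} studied the STFT on the Wiener amalgam spaces, whose norms
\[
\|f\|_{\W pq}=\big\|\big(\|f\|_{L^p(k+\cQ)}\big)_{k\in\Z^d}\big\|_{\ell^q},\qquad \cQ=[0,1)^d,
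\]
separate local integrability from decay. For a non-zero window in the modulation space $M^1$, they showed that $V_\f$ maps $\W pq(\R^d)$ into $\W pq(\R^{2d})$ exactly when $q\ge2$ and $p\ge q'$.

We let the signal, the window and the transform lie in three unrelated amalgam spaces. To exponents $(r,s,u,v)$ we attach the numbers
\begin{equation}\label{indices}
\rho=\frac1r+\frac1u-1,\qquad \sigma=\frac1s+\frac1v-1,\qquad \nu=1+\sigma-\rho .
\end{equation}
Theorems \ref{stftsuff} and \ref{stftnec} give the following.

\smallskip
\textit{The estimate}
\begin{equation}\label{stftest}
\|V_\f f\|_{\W pq}\lesssim\|f\|_{\W rs}\|\f\|_{\W uv}
\end{equation}
\textit{holds if and only if}
\begin{equation}\label{stftcond}
\frac1p-\frac1q\ge\max\{0,\rho,-\sigma\},\qquad
\frac1q\le\min\Big\{\frac12,\frac1{r'},\frac1{u'},\frac1s,\frac1v,\sigma+\frac12,\frac\nu2\Big\}.
\end{equation}

Our main subject is the class of operators that multiply the STFT by a function, introduced in signal analysis by Daubechies \cite{Dau}.

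\begin{definition}
The localization operator $\A$ with symbol $a$ and windows $\f_1,\f_2$ is given by
\begin{equation}\label{weak}
\la\A f_1,f_2\ra=\int_{\R^{2d}}a\,V_{\f_1}f_1\,\overline{V_{\f_2}f_2}\,dx\,d\om .
\end{equation}
\end{definition}

The action of these operators on modulation spaces was studied in \cite{CG}, and their action on Lebesgue and amalgam spaces in \cite{BOW,Weisz}. The closest earlier result is the main theorem of Cordero and Nicola \cite[Theorem 4.5]{CN}.

\smallskip
\textit{If $\f_1,\f_2\in M^1$, then}
\begin{equation}\label{CN}
\begin{gathered}
\|\A f\|_{\W rs}\le C\|a\|_{\W pq}\|f\|_{\W rs}\\
\text{\textit{for all $r,s\in[1,\infty]$ with }}\ \Big|\frac1r-\frac12\Big|\le\frac1q ,
\end{gathered}
\end{equation}
\textit{and $C\lesssim\|\f_1\|_{M^1}\|\f_2\|_{M^1}$.}
\smallskip

They also showed that the restriction on $r$ is necessary when the windows are smooth, compactly supported, non-negative and equal to $1$ at the origin. Three questions remain: what happens when all the spaces vary independently, which windows are really needed, and how large the constant is.

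For the first question, consider the estimate with ten free exponents
\begin{equation}\label{main}
\|\A f\|_{\W{r_2'}{s_2'}}\le C\|a\|_{\W pq}\|f\|_{\W{r_1}{s_1}}\prod_{i=1}^2\|\f_i\|_{\W{u_i}{v_i}}.
\end{equation}
Let $\rho_i,\sigma_i,\nu_i$ be the numbers \eqref{indices} of $(r_i,s_i,u_i,v_i)$, and put
\begin{align*}
I_i&=\min\Big\{\frac12,\ \frac1{r_i'},\ \frac1{u_i'},\ \frac1{p'}-\rho_i,\ \nu_i\Big\},\\
J_i&=\min\Big\{\frac1{s_i},\ \frac1{v_i},\ \sigma_i+\frac12,\ \sigma_i+\frac1{p'},\ \nu_i\Big\},\qquad
K_i=\min\{I_i+J_i,\ \nu_i\}.
\end{align*}
The answer is contained in Theorems \ref{mainsuff} and \ref{mainnec}.

\smallskip
\textit{Estimate \eqref{main} holds if and only if}
\begin{gather}
\frac1q-\frac1p\ge\max\{0,\ \rho_1+\rho_2,\ -\sigma_1-\sigma_2\},\label{c1}\\
I_1,I_2,J_1,J_2\ge0,\qquad \frac1{q'}\le\min\Big\{I_1+I_2,\ J_1+J_2,\ \frac{K_1+K_2}2\Big\}.\label{c2}
\end{gather}

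In particular, for $p<q$ no size condition of amalgam type on the windows is enough. For windows in $M^1$ the exponent $p$ plays no role, and no special shape of the windows is needed for sharpness (Theorems \ref{fixsuff} and \ref{fixnec}).

\smallskip
\textit{Let $\f_1,\f_2\in M^1\setminus\{0\}$. Then $\A:\W{r_1}{s_1}\to\W{r_2'}{s_2'}$ is bounded for every $a\in\W pq$ if and only if}
\begin{equation}\label{fixcond}
\frac1{q'}\le\min\Big\{\frac12,\frac1{r_1'}\Big\}+\min\Big\{\frac12,\frac1{r_2'}\Big\},\qquad
\frac1{q'}\le\frac1{s_1}+\frac1{s_2}.
\end{equation}

For the second question we obtain two optimal forms of \eqref{CN} (Theorems \ref{exactsuff}, \ref{modsuff}, \ref{modnec} and \ref{exactnec}).

\smallskip
\textit{Property \eqref{CN} holds with $C\lesssim\|\f_1\|_{M^u}\|\f_2\|_{M^u}$ if and only if $u\le\min\{2,p,q'\}$.}

\smallskip
\textit{If $2\le q\le p$, two non-zero tempered distributions $\f_1,\f_2$ satisfy \eqref{CN} if and only if both belong to $\W2{q'}$.}
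\smallskip

Thus for $a\in L^\infty$ the exact window class is $\W21$, whereas \cite[Remark 4.4]{CN} requires $\W\infty1$. We do not determine the exact class of individual windows outside the range $2\le q\le p$.

We answer the third question for Lebesgue spaces: Theorem \ref{best} gives the best constant in \eqref{main} for all admissible exponents. For instance, let $B_r=(r^{1/r}/r'^{1/r'})^{1/2}$ be the Babenko--Beckner constant.

\smallskip
\textit{If $1\le r\le2$ and $1/q=1/r-1/2$, then}
\begin{equation}\label{critical}
\|\A f\|_r\le B_r^d\,\|a\|_q\|\f_1\|_2\|\f_2\|_2\|f\|_r,
\end{equation}
\textit{and $B_r^d$ cannot be lowered.}
\smallskip

Without the constant, this is a case of \cite[Theorem 6.2]{CN}. Optimal bounds for $\A$ on $L^2$ follow from \cite{Lieb} and were refined, for Gaussian windows, in \cite{NT,Ric}. Extensions of Lieb's inequalities for a single transform appear in \cite{DLP,GNS}. For general pseudodifferential operators with symbols in modulation spaces, boundedness on amalgam spaces was characterized by Cordero and Nicola \cite{CN2} and by Guo and Zhao \cite{GZ}. The sufficiency of \eqref{fixcond} can also be deduced from \cite{GZ}; we include a short proof because it is one endpoint of our interpolation.

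Our upper bounds follow Lieb's scheme, namely the Hausdorff--Young inequality in $\om$ followed by Young's inequality in $x$. Concentrated bumps and chirps serve as test functions, as in \cite{CN}. The separation of a local from a global problem and the use of Khinchin's inequality are in the spirit of \cite{GZ}. Here, however, the two problems do not decouple. Their interaction is measured by $\nu$, and it is detected by two trains of narrow pulses with slightly different periods.

Section 2 collects the tools and Section 3 treats the STFT. Sections 4 and 5 contain the sufficient and the necessary conditions for localization operators. The best constants are computed in Section 6.

\medskip
\textbf{Notation.} Lebesgue exponents lie in $[1,\infty]$, $p'$ is conjugate to $p$, $1/0=\infty$ and $t_+=\max\{t,0\}$. We set $\hat f(\om)=\cF f(\om)=\int f(t)e^{-2\pi it\om}dt$, and $\pi(z)=M_\om T_x$ for $z=(x,\om)$. The bracket $\la\cdot,\cdot\ra$ extends the inner product of $L^2$. The symbols $\lesssim$ and $\asymp$ hide constants that depend only on the dimension, the exponents and fixed auxiliary functions. For symbols in $\W pq$ we abbreviate
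\[
\alpha=1/p',\qquad\beta=1/q',\qquad Y=\W{p'}{q'}(\R^{2d}),\qquad X_i=\W{r_i}{s_i}(\R^d).
\]

\section{Time-Frequency Tools}

\subsection{The STFT}
We refer to \cite{G} for the following facts. For $z,w\in\R^{2d}$,
\begin{equation}\label{cov}
|V_{\pi(z)\f}f(w)|=|V_\f f(w+z)|=|V_\f(\pi(-z)f)(w)|,\qquad |V_\f f(w)|=|V_f\f(-w)|.
\end{equation}
The orthogonality relations give, as in \cite[Lemma 11.3.3]{G},
\begin{equation}\label{change}
|\la\f,g\ra|\,|V_\psi f(w)|\le\int_{\R^{2d}}|V_\f f(w+z)|\,|V_g\psi(z)|\,dz .
\end{equation}
This holds for $f,\psi,g\in\cS$ and $\f\in\cS'$. It also holds for $\f=g\in\cS$, $\psi\in M^1$ and $f\in M^\infty$.

\subsection{Function spaces}
The space $\W pq$ grows when $p$ decreases or $q$ increases. Its norm is multiplicative on tensor products, time-frequency shifts increase it by a factor at most $2^d$, and H\"older's inequality holds separately in the two exponents. We also need the following standard facts; see \cite{FS} for (i) and (ii), and \cite{BP,Cal} for (iv). Item (iii) is Minkowski's inequality.

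\begin{lemma}\label{amalgam}
\begin{itemize}
\item[(i)] For $F\in L^1_{\rm loc}$, the norm $\|F\|_{\W{p'}{q'}}$ is the supremum of $|\int aF|$ over $a\in\Cc$ with $\|a\|_{\W pq}\le1$. Simple functions of bounded support may be used instead of $\Cc$.
\item[(ii)] If $1\le\gamma,\delta\le2$, then $\cF:\W\gamma\delta\to\W{\delta'}{\gamma'}$ is bounded.
\item[(iii)] If $p\le q$, then $\|F\|_{\W pq(\R^{2d})}\le\big\|\,\|F(x,\cdot)\|_{\W pq}\big\|_{\W pq}$.
\item[(iv)] Suppose that a multilinear form on finitely supported sequences and simple functions of bounded support is bounded for two choices of $\ell^u$ and amalgam norms. Then it is bounded for the norms whose reciprocal exponents are a common convex combination of the given ones.
\end{itemize}
\end{lemma}

If $x\mapsto\|f\,\overline{T_x\f}\|_{\W12}$ is locally integrable, then by (ii) the last expression in \eqref{stft} defines $V_\f f\in L^1_{\rm loc}(\R^{2d})$. This covers all the non-smooth pairs of functions used below.

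The modulation space $M^u$ is normed by $\|V_g\f\|_u$, with $g\in\cS\setminus\{0\}$ fixed. These spaces increase with $u$, and we have $M^2=L^2$, $M^1\subset\W\infty1$ and $\W1\infty\subset M^\infty$. By \cite[Chapter 12]{G},
\begin{equation}\label{M1}
\|V_g\f\|_{\W\infty1}\lesssim\|\f\|_{M^1}.
\end{equation}
Moreover, for a lattice $\Lambda=\lambda_1\Z^d\times\lambda_2\Z^d$, the map
\begin{equation}\label{synth}
c\longmapsto\f_c=\sum_{\lambda\in\Lambda}c_\lambda\pi(\lambda)g
\end{equation}
is bounded from $\ell^u$ to $M^u$. For suitable $g$ and $\Lambda$ it has a bounded right inverse for every $u$.

\subsection{The dual formulation}
Everything will be reduced to the product estimate
\begin{equation}\label{prod}
\|V_{\f_1}f_1\cdot V_{\f_2}f_2\|_Y\le C\|f_1\|_{X_1}\|f_2\|_{X_2}.
\end{equation}
For $\f_1,\f_2\in\cS'$, let $C(\f_1,\f_2)\in[0,\infty]$ be the least $C$ for which \eqref{prod} holds for $f_1,f_2\in\Cc$.

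\begin{lemma}\label{dual}
Consider the inequality
\begin{equation}\label{oper}
\|\A f_1\|_{\W{r_2'}{s_2'}}\le C\|a\|_{\W pq}\|f_1\|_{X_1}.
\end{equation}
If it holds for $a,f_1\in\Cc$, then $C(\f_1,\f_2)\le C$. Conversely, suppose that $\f_2\in L^1_{\rm loc}$ and that \eqref{prod} holds for all $f_i\in X_i$. Then, for all $a\in\W pq$ and $f_1\in X_1$, formula \eqref{weak} defines a function $\A f_1$ satisfying \eqref{oper}.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{weak} and Lemma \ref{amalgam}(i). For the second, let $F=aV_{\f_1}f_1$, and let $F_n$ be its restriction to the set where $|z|\le n$ and $|F(z)|\le n$. The functions $g_n=\int F_n(z)\pi(z)\f_2\,dz$ are locally bounded. For bounded $f_2$ with compact support, $\la g_n,f_2\ra\to\int F\,\overline{V_{\f_2}f_2}$ by dominated convergence. Since $L^1$ is weakly sequentially complete, this limit equals $\la g,f_2\ra$ for some $g\in L^1_{\rm loc}$. Lemma \ref{amalgam}(i) bounds the norm of $g=\A f_1$.
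\end{proof}

Accordingly, the sufficient conditions below apply to all elements of the spaces involved, including those with infinite exponents. The necessary conditions in Sections 3 and 5 use the estimates only for symbols and signals in $\Cc$.

\section{Boundedness of the STFT}

\subsection{Sufficient conditions}
We call $(\theta,\kappa)$ \emph{admissible} for $(r,s,u,v)$ if
\[
0\le\theta\le\min\Big\{\frac12,\frac1{r'},\frac1{u'}\Big\},\qquad
0\le\kappa\le\min\Big\{\frac1s,\frac1v,\sigma+\frac12\Big\},\qquad \theta+\kappa\le\nu .
\]
We then put $\tth=(\theta+\rho)_+$ and $\tka=(\kappa-\sigma)_+$.

\begin{proposition}\label{mixed}
If $(\theta,\kappa)$ is admissible, then
\[
\Big\|\,\|V_\f f(x,\cdot)\|_{\W{1/\tka}{1/\theta}}\Big\|_{\W{1/\tth}{1/\kappa}}\lesssim\|f\|_{\W rs}\|\f\|_{\W uv}.
\]
\end{proposition}

\begin{proof}
We have $\tth\le1/u$ and $\tka\le1/2$. Moreover,
\begin{equation}\label{two}
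\tth+\tka\le1,\qquad\kappa+\tka\le1 .
\end{equation}
Indeed, if $\tth,\tka>0$, the first inequality is $\theta+\kappa\le\nu$. If $\tka>0$, the second is $2\kappa\le1/s+1/v$. The other cases are clear.

Set $\gamma=1/(1-\theta)$ and $\delta=1/(1-\tka)$, both in $[1,2]$. By Lemma \ref{amalgam}(ii), it suffices to estimate $U(x)=\|f\,\overline{T_x\f}\|_{\W\gamma\delta}$ in $\W{1/\tth}{1/\kappa}$. Let $f_j=f\chi_{j+\cQ}$, $\f_l=\f\chi_{l+\cQ}$ and $U_{j,l}(x)=\|f_j\,T_x\f_l\|_\gamma$. Then
\[
\|U_{j,l}\|_{1/\tth}\le\|f_j\|_r\|\f_l\|_u .
\]
For $\theta+\rho\ge0$ this is Young's inequality for $U_{j,l}^\gamma=|f_j|^\gamma*|\f_l(-\,\cdot)|^\gamma$, which applies because $\gamma\le r,u$. For $\theta+\rho<0$ we have $1/r+1/u<1/\gamma$, and it is H\"older's inequality on a unit cube.

If $x\in k+\cQ$, then $U_{j,l}(x)=0$ unless $j-k-l\in\{0,1\}^d$. Hence
\[
U(x)\le\sum_{e\in\{0,1\}^d}\Big(\sum_jU_{j,j-k-e}(x)^\delta\Big)^{1/\delta}.
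\]
By \eqref{two} we have $\delta\le1/\tth$, so Minkowski's inequality gives
\[
\|U\|_{L^{1/\tth}(k+\cQ)}\le\sum_{e\in\{0,1\}^d}\Big(\sum_j\|f_j\|_r^\delta\,\|\f_{j-k-e}\|_u^\delta\Big)^{1/\delta}.
\]
Let $s_0=\max\{s,\delta\}$ and $v_0=\max\{v,\delta\}$. Using \eqref{two} again,
\[
\kappa_0:=\frac1{s_0}+\frac1{v_0}-\frac1\delta=\min\Big\{\sigma+\tka,\ \frac1s,\ \frac1v,\ 1-\tka\Big\}\ge\kappa .
\]
Young's inequality on $\Z^d$ bounds the $\ell^{1/\kappa_0}$ norm in $k$ of the last sum by $2^d\|f\|_{\W r{s_0}}\|\f\|_{\W u{v_0}}$. The inclusions between sequence spaces finish the proof.
\end{proof}

\begin{theorem}\label{stftsuff}
Condition \eqref{stftcond} implies \eqref{stftest}.
\end{theorem}

\begin{proof}
The pair $\theta=\kappa=1/q$ is admissible, $\tth,\tka\le1/p$, and $p\le q$. Apply Proposition \ref{mixed} and Lemma \ref{amalgam}(iii).
\end{proof}

\subsection{Necessary conditions}\label{sectests}
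Let $\eps=1/100$. Fix an even $h\in\Cc(\R)$ with $0\le h\le1$, equal to $1$ on $[-\eps,\eps]$ and supported in $[-2\eps,2\eps]$. Put $h_N(t)=h(Nt)$, where $N$ runs over large powers of $2$. By taking tensor products with $h^{\otimes(d-1)}$, we may construct all examples in dimension $d=1$.

A family of functions $G_N\ge0$ on $\R^2$ is a \emph{minorant} for $(r,s,u,v)$ if there are $f^\tau,\f^\tau\in\Cc(\R)$, depending on $N$ and continuously on $\tau\in[0,1]^2$, such that, uniformly in $N$,
\[
\|f^\tau\|_{\W rs}\|\f^\tau\|_{\W uv}\lesssim1,\qquad G_N\lesssim\int_{[0,1]^2}|V_{\f^\tau}f^\tau|\,d\tau .
\]
For $m,n,m^*,n^*\in\{0,1\}$, let $E(m,n,m^*,n^*)$ be the set of points $(k+y,l+\xi)$ with $k,l\in\Z$ and
\[
0\le k<N^m,\qquad0\le l<N^n,\qquad0\le y\le\tfrac\eps2N^{-m^*},\qquad0\le\xi\le\eps N^{-n^*}.
\]
Then
\begin{equation}\label{normE}
\|\chi_{E(m,n,m^*,n^*)}\|_{\W pq}\asymp N^{(m+n)/q-(m^*+n^*)/p}.
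\end{equation}
We call $(m,n,m^*,n^*;b)$ a \emph{test} if $N^{-b}\chi_{E(m,n,m^*,n^*)}$ is a minorant.

\begin{lemma}\label{tests}
Consider the two lists
\[
\begin{array}{l|ccccc}
\text{local }(n,m^*;b')&(0,0;0)&(1,0;\frac1{r'})&(1,0;\frac12)&(1,0;\frac1{u'})&(1,1;-\rho)\\[3pt]
\text{global }(m,n^*;b'')&(0,0;0)&(1,0;\frac1s)&(1,0;\frac1v)&(1,0;\sigma+\frac12)&(1,1;\sigma).
\end{array}
\]
\begin{itemize}
\item[(i)] For any local entry and any global entry, $(m,n,m^*,n^*;b'+b'')$ is a test. If the local entry is among the first three and the global entry among the first two, the test is realized with the fixed window $h$.
\item[(ii)] $(1,1,0,0;\nu)$ is a test.
\item[(iii)] There are sets $D_N$, independent of the exponents, such that $\chi_{D_N}$ is a minorant and $\|\chi_{D_N}\|_{\W pq}\asymp N^{1/q-1/p}$.
\end{itemize}
\end{lemma}

\begin{proof}
Taking real parts in the defining integral, we see that for all $1\le M\le N$
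\begin{equation}\label{basic}
|V_{h_M}h_N(y,\om)|\ge\frac\eps{2N}\qquad\text{if }|y|\le\frac\eps{2M},\ |\om|\le N .
\end{equation}
We also use the Rudin--Shapiro polynomials $P(t)=\sum_{j=0}^{N-1}\epsilon_je^{2\pi ijt}$, where $\epsilon_j=\pm1$ and $\|P\|_\infty\le\sqrt{2N}$ \cite{Rudin}. They satisfy $\|P\|_{L^1(0,1)}\ge N/\|P\|_\infty\gtrsim\sqrt N$.

(i) Let $f_0,\f_0$ be supported in $[-2\eps,2\eps]$, and put $f=\sum_jc_jT_jf_0$ and $\f=\sum_jc_j'T_j\f_0$. Then
\[
\|f\|_{\W rs}\le2\|c\|_s\|f_0\|_r,\qquad\|\f\|_{\W uv}\le2\|c'\|_v\|\f_0\|_u .
\]
For $k\in\Z$ and $|y|\le\eps$,
\[
V_\f f(k+y,\om)=S(k,\om)\,V_{\f_0}f_0(y,\om),\qquad S(k,\om)=\sum_jc_j\overline{c'_{j-k}}\,e^{-2\pi ij\om}.
\]
We treat the two factors separately, with independent parameters $\tau_1$ and $\tau_2$.

For the local factor we need the mean of $|V_{\f_0}f_0|$ to be $\gtrsim N^{-b'}\sup_{\tau_1}\|f_0\|_r\|\f_0\|_u$ when $0\le y\le\frac\eps2N^{-m^*}$ and $0\le\om<N^n$. By \eqref{basic} and \eqref{cov}, the pairs
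\[
(f_0,\f_0)=(h,h),\quad(h_N,h),\quad(h,h_N),\quad(h_N,h_N)
\]
give the first, second, fourth and fifth entries. For the third, take $\f_0=h$ and $f_0(t)=h(t)P(t+\tau_1)$, so that $\|f_0\|_r\lesssim\sqrt N$. The Fourier coefficients of $V_hf_0(y,\om)$ with respect to $\tau_1$ are $\epsilon_jV_hh(y,\om-j)$. Choosing $j=\lfloor\om\rfloor$ shows that $\int_0^1|V_hf_0(y,\om)|\,d\tau_1\gtrsim1$.

For the global factor we need the mean of $|S|$ to be $\gtrsim N^{-b''}\|c\|_s\|c'\|_v$ when $0\le k<N^m$ and $\om\in\Z+[0,\eps N^{-n^*}]$. The pairs
\[
(c,c')=(\delta_0,\delta_0),\quad(\chi_{[0,N)},\delta_0),\quad(\delta_0,\chi_{(-N,0]})
\]
have $|S|=1$ there and give the first three entries. For the last two, let $c'=\chi_{(-N,N)}$. If $c_j=\epsilon_je^{2\pi ij\tau_2}$ for $0\le j<N$, then $S=P(\tau_2-\om)$ has mean modulus $\gtrsim\sqrt N$. If $c=\chi_{[0,N)}$, then $|S|\ge N/2$ for $\om\in\Z+[0,\eps/N]$. In both cases $\|c\|_s\|c'\|_v\asymp N^{\sigma+1}$.

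(ii) For $\tau_1\in[0,1]$ let
\[
f(t)=\sum_{j=0}^{2N}h_N\Big(t-j-\frac{\tau_1}N\Big),\qquad \f(t)=\sum_{l=0}^{N-1}h_N\Big(t-l-\frac lN\Big).
\]
A unit interval meets at most two bumps of each sum. Hence the product of the norms of $f$ and $\f$ is $\lesssim N^{\sigma-\rho}$.

The differences $j-l-l/N$ are distinct points of $N^{-1}\Z$, and they include all those in $(-1,N]$. If $x-\tau_1/N$ lies within $\eps/(2N)$ of one of them, exactly one pair of bumps contributes to $V_\f f(x,\om)$. In that case \eqref{basic} gives $|V_\f f(x,\om)|\gtrsim1/N$ for $|\om|\le N$. For each $x\in[0,N]$ this happens on a set of $\tau_1$ of measure $\eps$. After normalization, the mean of $|V_\f f|$ is therefore $\gtrsim N^{-1-\sigma+\rho}=N^{-\nu}$ on $[0,N]^2$.

(iii) For $f(t)=\f(t)=h(t)e^{\pi iNt^2}$ we have $|V_\f f(x,\om)|=|V_hh(x,\om-Nx)|$. By \eqref{basic} this is $\gtrsim1$ on
\[
D_N=\bigcup_{0\le l\le\eps N/2-1}\Big[\frac lN,\frac{l+1}N\Big]\times[l,l+1).
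\]
These rectangles have area $1/N$ and lie in distinct unit squares.
\end{proof}

\begin{theorem}\label{stftnec}
If \eqref{stftest} holds for $f,\f\in\Cc$, then \eqref{stftcond} holds.
\end{theorem}

\begin{proof}
By Minkowski's integral inequality, every minorant is bounded in $\W pq$ as $N\to\infty$. Lemma \ref{tests}(iii) gives $1/q\le1/p$. By \eqref{normE}, each test gives $(m+n)/q\le b+(m^*+n^*)/p$. The remaining inequalities in \eqref{stftcond} come from Lemma \ref{tests}(ii) and from the tests in Lemma \ref{tests}(i) with one entry equal to $(0,0;0)$.
\end{proof}

\section{Sufficient Conditions for Localization Operators}

By Lemma \ref{dual}, it is enough to prove \eqref{prod} in each case.

\begin{proposition}\label{holder}
Let $\beta\le\alpha$, and let $(\theta_i,\kappa_i)$ be admissible for $(r_i,s_i,u_i,v_i)$, $i=1,2$. If
\[
\theta_1+\theta_2=\kappa_1+\kappa_2=\beta,\qquad\tth_1+\tth_2\le\alpha,\qquad\tka_1+\tka_2\le\alpha,
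\]
then \eqref{main} holds.
\end{proposition}

\begin{proof}
Let $F=V_{\f_1}f_1\cdot V_{\f_2}f_2$. Apply H\"older's inequality in $\om$, then in $x$, and use Proposition \ref{mixed}. This gives
\[
\big\|\,\|F(x,\cdot)\|_{\W{p'}{q'}}\big\|_{\W{p'}{q'}}\lesssim\prod_{i=1}^2\|f_i\|_{X_i}\|\f_i\|_{\W{u_i}{v_i}}.
\]
Since $p'\le q'$, the left side dominates $\|F\|_Y$ by Lemma \ref{amalgam}(iii).
\end{proof}

\begin{theorem}\label{mainsuff}
Conditions \eqref{c1} and \eqref{c2} imply \eqref{main}.
\end{theorem}

\begin{proof}
For $I,J\ge0$ and $\max\{I,J\}\le K\le I+J$, consider the polygon
\[
\Pi(I,J,K)=\{(\theta,\kappa):\ 0\le\theta\le I,\ 0\le\kappa\le J,\ \theta+\kappa\le K\}.
\]
It is the convex hull of $(0,0)$, $(I,0)$, $(I,K-I)$, $(K-J,J)$ and $(0,J)$. These points depend linearly on $(I,J,K)$, so
\[
\Pi(I_1+I_2,J_1+J_2,K_1+K_2)\subset\Pi(I_1,J_1,K_1)+\Pi(I_2,J_2,K_2).
\]
By \eqref{c2} the left side contains $(\beta,\beta)$. Write this point as $(\theta_1,\kappa_1)+(\theta_2,\kappa_2)$ with $(\theta_i,\kappa_i)\in\Pi(I_i,J_i,K_i)$. Both pairs are admissible. Since $\alpha-\beta=1/q-1/p$, condition \eqref{c1} and the definitions of $I_i,J_i$ give $\beta\le\alpha$ and
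\begin{align*}
\tth_1+\tth_2&=\max\{0,\ \theta_1+\rho_1,\ \theta_2+\rho_2,\ \beta+\rho_1+\rho_2\}\le\alpha,\\
\tka_1+\tka_2&=\max\{0,\ \kappa_1-\sigma_1,\ \kappa_2-\sigma_2,\ \beta-\sigma_1-\sigma_2\}\le\alpha .
\end{align*}
Proposition \ref{holder} now applies.
\end{proof}

\begin{theorem}\label{fixsuff}
Let $\f_1,\f_2\in M^1$ and assume \eqref{fixcond}. Then \eqref{oper} holds for every $p$, with $C\lesssim\|\f_1\|_{M^1}\|\f_2\|_{M^1}$.
\end{theorem}

\begin{proof}
For $F$ on $\R^{2d}$ put $F^{(t)}(k,l)=\|F\|_{L^t((k+\cQ)\times(l+\cQ))}$. Fix $g\in\Cc$ with $\|g\|_2=1$. The pair $\theta_i=\min\{1/2,1/r_i'\}$, $\kappa_i=1/s_i$ is admissible for $(r_i,s_i,\infty,1)$. Hence Proposition \ref{mixed} gives
\[
\big\|\,\|(V_gf_i)^{(1)}(k,l)\|_{\ell^{1/\theta_i}_l}\big\|_{\ell^{s_i}_k}\lesssim\|f_i\|_{X_i}.
\]
By \eqref{change} and \eqref{M1}, we have $(V_{\f_i}f_i)^{(\infty)}\le(V_gf_i)^{(1)}*\Gamma_i$ for a sequence $\Gamma_i$ with $\|\Gamma_i\|_{\ell^1}\lesssim\|\f_i\|_{M^1}$. So the same mixed norm of $(V_{\f_i}f_i)^{(\infty)}$ is $\lesssim\|\f_i\|_{M^1}\|f_i\|_{X_i}$. H\"older's inequality and \eqref{fixcond} now bound the product of the two transforms in $\W\infty{q'}\subset Y$.
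\end{proof}

Property \eqref{CN} concerns the case $(r_1,s_1)=(r,s)$, $(r_2,s_2)=(r',s')$. There \eqref{fixcond} reduces to $|1/r-1/2|\le1/q$. We now enlarge the class of windows in this case.

\begin{theorem}\label{exactsuff}
If $2\le q\le p$, then \eqref{CN} holds with
\[
C\lesssim\|\f_1\|_{\W2{q'}}\|\f_2\|_{\W2{q'}}.
\]
\end{theorem}

\begin{proof}
Since $\W pq\subset L^q$, we may take $p=q$, so that $\alpha=\beta\ge1/2$. Here $\rho_i=1/r_i-1/2$ and $\sigma_i=1/s_i+\beta-1$. By the condition on $r$, we can choose $0\le\theta_i\le\min\{1/2,1/r_i'\}$ with $\theta_1+\theta_2=\beta$. Put $\kappa_i=\beta/s_i$, so that $\kappa_1+\kappa_2=\beta$.

We have $\theta_1\ge\beta-1/r_2'=\beta-1/r_1$, and symmetrically for $\theta_2$. Therefore
\[
0\le\theta_i+\rho_i\le\frac12,\qquad 0\le\kappa_i-\sigma_i=\frac{1-\beta}{s_i'}\le\frac12 .
\]
It follows that $\kappa_i\le\sigma_i+1/2$ and $\theta_i+\kappa_i\le\nu_i$, so both pairs are admissible. Moreover, $\tth_1+\tth_2=\beta$ and $\tka_1+\tka_2=1-\beta\le\beta$. Apply Proposition \ref{holder}.
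\end{proof}

\begin{theorem}\label{modsuff}
If $u\le\min\{2,p,q'\}$, then \eqref{CN} holds with $C\lesssim\|\f_1\|_{M^u}\|\f_2\|_{M^u}$.
\end{theorem}

\begin{proof}
We may take $u=\min\{2,p,q'\}$. Replacing $q$ by $\max\{q,2\}$ and $p$ by $u$ enlarges the class of symbols, and changes neither $u$ nor the range of $r$. So assume $q\ge2$ and $p=u\le q'$. The cases $u=1$ and $u=2$ are contained in Theorems \ref{fixsuff} and \ref{exactsuff}.

Otherwise let $t=2/u'\in(0,1)$, so that $1/u=(1-t)+t/2$. Since $t/2\le1/q\le1/2$, we can write
\[
\frac1q=\frac{1-t}{q_0}+\frac t2,\qquad\frac1r=\frac12+\frac\lambda q,\qquad\text{with }2\le q_0\le\infty,\ |\lambda|\le1 .
\]
Choose the map \eqref{synth} with a bounded right inverse. Regard \eqref{weak}, with $\f_i=\f_{c^i}$, as a form in $(a,c^1,c^2,f_1,f_2)$; it is multilinear after conjugating two arguments. By Theorems \ref{fixsuff} and \ref{exactsuff}, it is bounded for the same $s$ and for the two choices
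\[
\Big(p,q,u,\frac1r\Big)=\Big(1,q_0,1,\frac12+\frac\lambda{q_0}\Big)\quad\text{and}\quad\Big(2,2,2,\frac12+\frac\lambda2\Big).
\]
Lemma \ref{amalgam}(iv) and (i) give \eqref{prod} with $C\lesssim\|c^1\|_u\|c^2\|_u$, for finitely supported $c^i$ and simple $f_i$ of bounded support.

To pass to general $f_i\in X_i$, approximate them pointwise by such simple functions, dominated by $|f_i|$. The windows are Schwartz functions, so the transforms converge pointwise and Fatou's lemma applies.

To pass to general $c^i\in\ell^u$, truncate them. The corresponding windows converge in $M^u\subset L^2$. Proposition \ref{mixed}, with $(r,s,u,v)=(1,\infty,2,2)$ and $\theta=\kappa=0$, shows that the transforms converge in $L^2_{\rm loc}$. Fatou's lemma applies again along a subsequence. Finally, every $\f\in M^u$ equals $\f_c$ for some $c$ with $\|c\|_u\lesssim\|\f\|_{M^u}$.
\end{proof}

\section{Necessary Conditions for Localization Operators}

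\begin{theorem}\label{mainnec}
If \eqref{main} holds for $a,f,\f_1,\f_2\in\Cc$, then \eqref{c1} and \eqref{c2} hold.
\end{theorem}

\begin{proof}
We may assume $d=1$. Let $G_N^i$ be a minorant for $(r_i,s_i,u_i,v_i)$. Lemma \ref{dual} and Minkowski's integral inequality, with independent parameters for $i=1$ and $i=2$, give $\|G_N^1G_N^2\|_Y\lesssim1$. The choice $G_N^1=G_N^2=\chi_{D_N}$ yields $\beta\le\alpha$.

The intersection of two sets $E(m_i,n_i,m_i^*,n_i^*)$ is a set of the same kind. So, by \eqref{normE}, any two tests satisfy
\begin{equation}\label{pair}
\big(\min_im_i+\min_in_i\big)\beta\le b_1+b_2+\big(\max_im_i^*+\max_in_i^*\big)\alpha .
\end{equation}
The tests $(0,1,1,0;-\rho_i)$ give $\beta\le\alpha-\rho_1-\rho_2$. The tests $(1,0,0,1;\sigma_i)$ give $\beta\le\alpha+\sigma_1+\sigma_2$. This proves \eqref{c1}.

Call $(m,n)$ the \emph{type} of a test and $b+(m^*+n^*)\alpha$ its \emph{cost}. Shrinking $E$ lowers the type without changing the cost. Hence Lemma \ref{tests} provides, for each $i$, a test of type $(0,1)$ and cost $I_i$, and a test of type $(1,0)$ and cost $J_i$. Pairing them in \eqref{pair} with $(0,0,0,0;0)$ gives $I_i,J_i\ge0$.

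There is also a test of type $(1,1)$ and cost $K_i$. If $K_i=\nu_i$, it is given by Lemma \ref{tests}(ii). Otherwise $I_i+J_i<\nu_i$, so $I_i,J_i<\nu_i$. Then $I_i$ and $J_i$ come from a local and a global entry, which we combine by Lemma \ref{tests}(i).

By \eqref{pair}, the costs of two tests of the same type $(m,n)$ add up to at least $(m+n)\beta$. The three types give the last inequality in \eqref{c2}.
\end{proof}

\begin{remark}\rm
The numbers $\nu_i$ cannot be omitted. Take $p=\infty$, $q=1$, $(r_1,s_1,u_1,v_1)=(1,4,1,4)$ and $(r_2,s_2,u_2,v_2)=(\infty,1,\infty,1)$. All the conditions hold if the $\nu_i$ are ignored. Yet $\nu_1=-1/2$, so \eqref{main} fails.
\end{remark}

To treat fixed windows we need to be able to change them.

\begin{lemma}\label{swap}
Let $\f_1,\f_2\in\cS'$ and $C(\f_1,\f_2)<\infty$.
\begin{itemize}
\item[(i)] If $\f_1\ne0$, then $C(\psi,\f_2)<\infty$ for every $\psi\in\cS$.
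\item[(ii)] There are $\psi_n\in\Cc$ with $\psi_n\to\f_1$ in $\cS'$ and $\sup_nC(\psi_n,\f_2)<\infty$.
\end{itemize}
The same statements hold with the two windows exchanged.
\end{lemma}

\begin{proof}
Suppose that $|V_\psi f(w)|\le\int|F(z)|\,|V_{\f_1}f(w+z)|\,dz$ for all $f\in\Cc$. Then \eqref{cov} and Minkowski's integral inequality give
\[
C(\psi,\f_2)\le2^d\|F\|_1\,C(\f_1,\f_2).
\]
For (i), apply this to \eqref{change}, with $g\in\cS$ such that $\la\f_1,g\ra\ne0$. For (ii), take $g_1,g_2\in\Cc$ with $\int g_1=g_2(0)=1$, and set
\[
\psi_n=g_2(\cdot/n)\,\big(\f_1*n^dg_1(n\,\cdot)\big)=\int F_n(z)\pi(z)\f_1\,dz,
\]
where $F_n(x,\om)=n^{2d}g_1(nx)\hat g_2(n\om)$. The norm $\|F_n\|_1$ does not depend on $n$.
\end{proof}

From now on $H=h^{\otimes d}$ and $H_N(t)=H(Nt)$, with $h$ as in Section \ref{sectests}.

\begin{theorem}\label{fixnec}
Let $\f_1,\f_2\in\cS'\setminus\{0\}$. If \eqref{oper} holds for $a,f_1\in\Cc$, then \eqref{fixcond} holds. For non-zero windows in $M^1$, it is enough to assume that $\A:X_1\to\W{r_2'}{s_2'}$ is bounded for each $a\in\W pq$.
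\end{theorem}

\begin{proof}
Lemmas \ref{dual} and \ref{swap}(i) give $C(H,H)<\infty$. Hence \eqref{pair} holds for the tests realized with the window $h$. The tests $(0,1,0,0;\min\{1/2,1/r_i'\})$ give the first inequality in \eqref{fixcond}, and the tests $(1,0,0,0;1/s_i)$ give the second.

If $\f_i\in M^1$ and $f_i\in\Cc$, the functional $a\mapsto\la\A f_1,f_2\ra$ is continuous on $\W pq$, by \eqref{M1} and \eqref{cov}. Under the last assumption these functionals are pointwise bounded for $\|f_i\|_{X_i}\le1$. The uniform boundedness principle then gives $C(\f_1,\f_2)<\infty$.
\end{proof}

\begin{theorem}\label{modnec}
Suppose that the estimate in \eqref{CN} holds for $r=2$ and $s=\infty$, with $C\lesssim\|\f_1\|_{M^u}\|\f_2\|_{M^u}$. Then $u\le\min\{2,p,q'\}$.
\end{theorem}

\begin{proof}
The $M^u$ norm is multiplicative on tensor products, so let $d=1$. The tests with local entry $(0,0;0)$ use windows $\f=\sum_jc_j'T_jh$, and $\|\f\|_{M^u}\lesssim\|c'\|_u$ by the boundedness of \eqref{synth}. So \eqref{pair} holds for these tests, with $s_1=\infty$, $s_2=1$ and $v_1=v_2=u$. In particular $\sigma_1=1/u-1$.

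Pairing $(1,0,0,0;\sigma_1+1/2)$ and $(1,0,0,1;\sigma_1)$ with $(0,0,0,0;0)$ gives $1/u\ge1/2$ and $1/u\ge1/p$. Pairing $(1,0,0,0;1/s_1)$ with $(1,0,0,0;1/v_2)$ gives $1/q'\le1/u$.
\end{proof}

\begin{theorem}\label{exactnec}
Let $q\ge2$ and $\f_1,\f_2\in\cS'\setminus\{0\}$. If \eqref{CN} holds for $a,f\in\Cc$, then $\f_1,\f_2\in\W2{q'}$.
\end{theorem}

\begin{proof}
Let $1/r=1/2-1/q$. We use \eqref{CN} on $\W r1$ to treat $\f_1$; the argument for $\f_2$ is symmetric and uses $\W{r'}\infty$. Thus $X_1=\W r1$, $X_2=\W{r'}\infty$ and $C(\f_1,\f_2)<\infty$. We shall prove that
\begin{equation}\label{claim}
\|\psi\|_{\W2{q'}}\lesssim C(\psi,H),\qquad\psi\in\Cc .
\end{equation}
This suffices. Indeed, Lemma \ref{swap} gives first $C(\f_1,H)<\infty$, and then a sequence $\psi_n\to\f_1$ that is bounded in $\W2{q'}$ by \eqref{claim}. Hence $|\la\f_1,g\ra|\le C\|g\|_{\W2q}$ for $g\in\Cc$, which implies $\f_1\in\W2{q'}$.

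Put $G(x)=\|\psi\|_{L^2(\cQ-x)}$, and choose an integer $R$ such that $G$ vanishes outside $[1-R,R-1]^d$. Let
\[
f_1=\sum_{j\in\{0,\dots,N-1\}^d}\pm H_N(\cdot-j/N),\qquad
f_2=\sum_{k\in\Z^d\cap[-R,R]^d}H_N(\cdot-k-\tau),
\]
where the signs and $\tau\in\cQ$ are independent and uniformly distributed. Then $\|f_1\|_{X_1}\lesssim1$ and $\|f_2\|_{X_2}\lesssim N^{-d/r'}$, uniformly in $R$.

Let $\om\in[0,N)^d$, so that $|\hat H(\om/N)|\gtrsim1$. Since $\psi$ is Lipschitz, the $j$-th term of $V_\psi f_1(x,\om)$ has modulus
\[
N^{-d}\big(|\hat H(\om/N)|\,|\psi(j/N-x)|+O(1/N)\big).
\]
The error depends on $\psi$, but is uniform in $j$, $x$ and $\om$. Khinchin's inequality $\mathbb E|\sum\pm z_j|\gtrsim(\sum|z_j|^2)^{1/2}$ and a comparison of the Riemann sum with the integral give
\[
\mathbb E|V_\psi f_1(x,\om)|\gtrsim N^{-d/2}\big(G(x)-C_\psi/N\big)_+ .
\]
Next, let $x\in[1-R,R-1]^d$. With probability $\eps^d$ we have $x-\tau\in\Z^d+[-\eps/2,\eps/2]^d$. In that case exactly one bump of $f_2$ contributes to $V_Hf_2(x,\om)$, so \eqref{basic} gives $\mathbb E|V_Hf_2(x,\om)|\gtrsim N^{-d}$.

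Averaging \eqref{prod}, we obtain
\[
N^{-3d/2+d/q'}\,\|(G-C_\psi/N)_+\|_{\W{p'}{q'}}\lesssim C(\psi,H)\,N^{-d/r'} .
\]
The two powers of $N$ are equal. Letting $N\to\infty$ yields $\|G\|_{\W1{q'}}\lesssim C(\psi,H)$.

Finally, the cube $y+[0,1/2)^d$ is contained in $\cQ-x$ for all $x\in-y+[0,1/2)^d$. So the $L^2$ norm of $\psi$ on the first cube is at most $2^d$ times the integral of $G$ over the second. Taking $\ell^{q'}$ norms over $y\in\frac12\Z^d$ gives \eqref{claim}.
\end{proof}

\section{Further Results: Best Constants}

We now take $p=q$, $s_i=r_i$ and $v_i=u_i$, so that \eqref{main} becomes
\begin{equation}\label{leb}
\|\A f\|_{r_2'}\le C\|a\|_q\|\f_1\|_{u_1}\|\f_2\|_{u_2}\|f\|_{r_1}.
\end{equation}
Let $\eta(t)=t\log t$, with $\eta(0)=0$. For $(-\rho)_+\le\theta\le\min\{1/2,1/r',1/u'\}$, define
\begin{align*}
\Phi_{r,u}(\theta)={}&\eta(\theta)+\eta(\theta+\rho)+\eta\Big(\frac1{r'}-\theta\Big)+\eta\Big(\frac1{u'}-\theta\Big)\\
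&-\eta\Big(\frac1{r'}+\frac1{u'}-2\theta\Big)-\eta\Big(\frac1r\Big)-\eta\Big(\frac1u\Big).
\end{align*}

\begin{theorem}\label{best}
Estimate \eqref{leb} holds if and only if
\begin{equation}\label{lebcond}
\rho_1+\rho_2=0,\qquad|\rho_1|\le\frac12,\qquad|\rho_1|\le\frac1{q'}\le\sum_{i=1}^2\min\Big\{\frac12,\frac1{r_i'},\frac1{u_i'}\Big\}.
\end{equation}
In that case the best constant is
\[
C=\exp\Big(\frac d2\,\min_{\theta_1+\theta_2=1/q'}\big(\Phi_{r_1,u_1}(\theta_1)+\Phi_{r_2,u_2}(\theta_2)\big)\Big),
\]
where $\theta_i$ ranges over the domain of $\Phi_{r_i,u_i}$.
\end{theorem}

\begin{proof}
Condition \eqref{lebcond} says that $\rho_1+\rho_2=0$ and that the minimum is taken over a non-empty set. By Lemma \ref{dual}, we must find the supremum of
\[
\mathcal R=\frac{\|V_{\f_1}f_1\cdot V_{\f_2}f_2\|_{q'}}{\prod_i\|f_i\|_{r_i}\|\f_i\|_{u_i}} .
\]

\emph{Upper bound.} We use the sharp inequalities of Beckner \cite{Beckner} and Brascamp--Lieb \cite{BL}:
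\begin{align*}
\|\hat F\|_{t'}&\le B_t^d\|F\|_t&&(1\le t\le2),\\
\|F*G\|_t&\le(B_{t_1}B_{t_2}/B_t)^d\|F\|_{t_1}\|G\|_{t_2}&&(1/t_1+1/t_2=1+1/t),
\end{align*}
where $B_1=B_\infty=1$. Let $\theta$ be in the domain of $\Phi_{r,u}$, and put $k=1-\theta$ and $c=\theta+\rho$. Apply the first inequality to $f\,\overline{T_x\f}\in L^{1/k}$, and the second to $|f|^{1/k}*|\f(-\,\cdot)|^{1/k}$. This gives
\[
\big\|\,\|V_\f f(x,\cdot)\|_{1/\theta}\big\|_{1/c}\le B_{1/k}^d\Big(\frac{B_{kr}B_{ku}}{B_{k/c}}\Big)^{dk}\|f\|_r\|\f\|_u .
\]
We have $2\log B_{1/k}=\eta(\theta)-\eta(k)$ and, for $0\le t\le k$,
\[
2k\log B_{k/t}=\eta(k-t)-\eta(t)+(2t-k)\log k .
\]
Since $1/r+1/u-c=k$, the constant above equals $\exp(\frac d2\Phi_{r,u}(\theta))$. If $\theta_1+\theta_2=\beta$ and $\rho_1+\rho_2=0$, H\"older's inequality in $\om$ and in $x$ gives the required bound for $\mathcal R$.

\emph{Lower bound.} For $\zeta\in\R$, $T\ge0$ and $0<w<1$, let $\mu=e^\zeta(1+i\sqrt{e^T-1})$ and
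\[
f(t)=e^{-\pi\mu w|t|^2},\qquad\overline{\f(t)}=e^{-\pi\mu(1-w)|t|^2}.
\]
Completing the square, we find
\[
|V_\f f(x,\om)|=e^{-d\zeta/2-dT/4}\exp\big(-\pi e^\zeta w(1-w)|x|^2-\pi e^{-\zeta-T}|\om|^2\big).
\]
Also $\frac2d\log\|f\|_r=\eta(1/r)-(\zeta+\log w)/r$, and likewise for $\f$ with $u$ and $1-w$. For $P_1,P_2>0$,
\[
\frac2d\log\big\|e^{-\pi(P_1+P_2)|x|^2}\big\|_{q'}=\eta(\beta)-\beta\log(P_1+P_2)
=\min_{\substack{c_1,c_2\ge0\\c_1+c_2=\beta}}\sum_{i=1}^2\big(\eta(c_i)-c_i\log P_i\big).
\]
Choose two such Gaussian pairs, with parameters $(\zeta_i,T_i,w_i)$, and use the last identity once in $x$ and once in $\om$. We obtain
\begin{equation}\label{minform}
\frac2d\log\mathcal R=\min_\Delta\,(\Psi_1+\Psi_2),
\end{equation}
where $\Delta=\{c_i,\theta_i\ge0:\ c_1+c_2=\theta_1+\theta_2=\beta\}$ and, omitting the index $i$,
\begin{align*}
\Psi={}&\eta(c)+\eta(\theta)-\eta\Big(\frac1r\Big)-\eta\Big(\frac1u\Big)+(\rho+\theta-c)\zeta+\Big(\theta-\frac12\Big)T\\
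&+\Big(\frac1r-c\Big)\log w+\Big(\frac1u-c\Big)\log(1-w).
\end{align*}

The function $\Psi$ is unchanged if $(r,w)$ and $(u,1-w)$ are exchanged, so for each $i$ we may suppose $r\le u$. Restrict $w$ to $[1/2,1)$ and use $S=\log(w(1-w))\in(-\infty,-\log4]$ as the parameter. The last two terms of $\Psi$ become
\[
\Big(\frac1r-\frac1u\Big)\log\frac{1+\sqrt{1-4e^S}}2+\Big(\frac1u-c\Big)S,
\]
which is concave in $S$. Thus $\Psi_1+\Psi_2$ is continuous, concave in the parameters $(\zeta_i,T_i,S_i)$ on a convex set, and convex on the compact convex set $\Delta$. Under these hypotheses, Sion's minimax theorem \cite{Sion} allows us to exchange the supremum over the parameters with the minimum in \eqref{minform}. Hence
\[
\frac2d\log\sup\mathcal R\ge\min_\Delta\,(\sup\Psi_1+\sup\Psi_2).
\]

Now $\sup\Psi=+\infty$ unless $c=\theta+\rho$, $\theta\le1/2$ and $c\le1/u$. When these conditions hold, $\theta$ lies in the domain of $\Phi_{r,u}$, and $1/r-c=1/u'-\theta$, $1/u-c=1/r'-\theta$. For $y_1\ge y_2\ge0$,
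\[
\sup_{1/2\le w<1}\big(y_1\log w+y_2\log(1-w)\big)=\eta(y_1)+\eta(y_2)-\eta(y_1+y_2),
\]
so that $\sup\Psi=\Phi_{r,u}(\theta)$. Finally, the relations $c_i=\theta_i+\rho_i$ can hold on $\Delta$ only if $\rho_1+\rho_2=0$. Therefore $\sup\mathcal R=\infty$ when \eqref{lebcond} fails, and otherwise $\sup\mathcal R$ is at least the stated constant.
\end{proof}

\begin{corollary}
Inequality \eqref{critical} holds, and its constant is optimal.
\end{corollary}

\begin{proof}
Take $r_1=r$, $r_2=r'$ and $u_1=u_2=2$. Since $1/q'=1/r'+1/2$, the only possible choice is $\theta_1=1/r'$, $\theta_2=1/2$. Then $\Phi_{r,2}(1/r')=\eta(1/r')-\eta(1/r)=2\log B_r$ and $\Phi_{r',2}(1/2)=0$.
\end{proof}

When $r_i=u_i=2$ we have $\Phi_{2,2}(\theta)=\eta(2\theta)$, and Theorem \ref{best} gives back the constant $(1/q')^{d/q'}$ that follows from Lieb's inequality.

\end{document}
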